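\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\F{\mathbb F}
\def\V{\mathscr V}\def\B{\mathscr B}\def\d{\mathrm d}\def\e{\mathrm e}
\def\<{\langle}\def\>{\rangle}\def\vv{\varepsilon}\def\ee{\mathbf e}

\title{\bf Derivative Formulae and the Li--Yau--Hamilton Inequality for Kohn-Laplacian Type Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_t$ be the semigroup generated by a Kohn-Laplacian type operator $\frac12\sum_{i=1}^mX_i^2$ on $\R^{m+d}$. This class contains the sub-Laplacians of all step-two Carnot groups. Under the H\"ormander condition alone, we give Bismut-type and Driver-type formulae and estimate their weights conditionally on the end point of the diffusion. It follows that the derivative of $P_tf$ along a unit bracket is at most $2\pi(m-1)t^{-1}P_t|f|$, and that the matrix inequality $X_u^2\log P_tf\ge-c_0m^2|u|^2/t$ holds for positive $f$, with a universal constant $c_0$. In particular, the Li--Yau inequality holds with the Euclidean coefficient $1$. The orders $m$ and $m^2$ are optimal, and the last two inequalities fail on the step-three Engel group.
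\end{abstract}

\noindent AMS subject classification: 60H07, 58J35, 35H10.\\
Keywords: Kohn-Laplacian type operator, derivative formula, Li--Yau inequality, matrix Harnack inequality.

\section{Introduction}

Derivative formulae for Kohn-Laplacian type semigroups were established by Wang \cite[Theorem 2.1]{W} under a near-orthogonality condition on the brackets, called (A1) there. They bound the first derivatives of $P_tf$ by $(P_t|f|^p)^{1/p}$ for $p>1$. Arnaudon, B\'en\'efice, Bonnefont and F\'eral \cite{ABBF} later obtained a Bismut formula and such bounds in step two without (A1). Recently Baudoin and Yang \cite{BY} proved H.-Q. Li's gradient inequality on every Carnot group, which settles the question raised at the end of \cite{W}. Their proof goes through a Li--Yau inequality
$$\tfrac12|\nabla_H\log P_tf|^2\le\delta\,\partial_t\log P_tf+c/t$$
with some $\delta$ depending on the homogeneous dimension. In step two, curvature-dimension methods give an explicit $\delta>1$; see \cite{BG} and \cite[Section 4]{W}.

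This paper has two aims. The first is to find derivative formulae whose weights can be estimated conditionally on the end point, so that the gradient estimates extend to $p=1$. The second is to deduce the Li--Yau inequality \cite{LY} with the best coefficient $\delta=1$, together with its matrix form due to Hamilton \cite{H}.

We use the model of \cite{W}. Let $m\ge2$ and $d\ge1$, let $\sigma,A_1,\dots,A_d$ be $m\times m$-matrices with $\sigma$ invertible, and put
$$X_i=\sum_{k=1}^m\sigma_{ki}\partial_{x_k}+\sum_{l=1}^d(A_lx)_i\partial_{y_l},\qquad L=\frac12\sum_{i=1}^mX_i^2,\qquad z=(x,y)\in\R^{m+d}.$$
Write $X_u=\sum_iu_iX_i$ for $u\in\R^m$, and $\nabla_Hf=(X_if)_{i\le m}$. With $G_l=A_l\sigma-\sigma^*A_l^*$ we have $[X_u,X_w]=\sum_l\<G_lu,w\>\partial_{y_l}$. So the H\"ormander condition reads

\medskip\noindent{\bf (H)} $G_1,\dots,G_d$ are linearly independent.\medskip

\noindent Up to polynomial changes of coordinates, the operators satisfying {\bf (H)} are exactly the sub-Laplacians of step-two Carnot groups. For an $m$-dimensional Brownian motion $B$, let $Z^z(t)=(x(t),y(t))$ solve
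\begin{equation}\label{SDE}
\d x(t)=\sigma\,\d B(t),\qquad \d y_l(t)=\<A_lx(t),\circ\,\d B(t)\>,\qquad Z^z(0)=z,
\end{equation}
and let $P_tf(z)=\E f(Z^z(t))$. The It\^o equation used in \cite{W} differs from \eqref{SDE} by a deterministic translation of $y$, which has no effect on Section 2.

Let $\rho$ be the Carnot--Carath\'eodory distance for which the $X_i$ are orthonormal, and let $Q=m+2d$. Under {\bf (H)} we use the following standard facts \cite{FS,V}. The heat kernel $p_t(z,z')$ is smooth, positive and symmetric, $p_t(z,\cdot)$ is a Schwartz function, and
$$p_t(z,z')\le p_t(z,z)=t^{-Q/2}p_1(0,0).$$
Moreover, as on every Carnot group,
\begin{equation}\label{VAR}
\lim_{t\to0}\big(-t\log p_t(0,\cdot)\big)=\tfrac12\rho(0,\cdot)^2\quad\text{locally uniformly.}
\end{equation}

In Section 2 we prove the derivative formulae. In Section 3 we derive the Li--Yau--Hamilton inequality. For orthonormal $u,w\in\R^m$ and a universal constant $c_0$, the resulting estimates are
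\begin{align}
&|[X_u,X_w]P_tf|\le\frac{2\pi(m-1)}t\,P_t|f|,\label{I1}\\
&X_u^2\log P_tf\ge-\frac{c_0m^2}t\qquad(f>0),\label{I2}\\
&|\nabla_H\log p_t(\cdot,z')|\le\frac{\rho(\cdot,z')}t+4\sqrt{\frac{c_0m^3}t}.\label{I3}
\end{align}
Section 4 concerns their optimality.

Pointwise derivative bounds of the kind \eqref{I1} and \eqref{I3}, with unspecified constants, have been derived from heat kernel asymptotics on particular groups; see \cite{El,LMZ}. On all Carnot groups, \cite{BY} gives \eqref{I3} up to an unspecified factor. CR versions of Hamilton's inequality, including on Heisenberg groups, appear in \cite{CFTW}. The small time limit of \eqref{I2} is the horizontal semiconcavity of $\rho^2$, proved in step two by Dragoni, Liu and Zhang \cite{DLZ}. To our knowledge, \eqref{I1}, \eqref{I2} and the Li--Yau inequality with $\delta=1$ are new for general step-two groups, even with unspecified constants.

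\section{Derivative formulae}

We first lift the diffusion to the free step-two group. Let $a\wedge b=ab^*-ba^*$, and equip $\F=\R^m\times\mathfrak{so}(m)$ with the product
$$(b,S)\cdot(b',S')=\big(b+b',\ S+S'+\tfrac12b\wedge b'\big).$$
A direct computation shows that $\F$ acts on $\R^{m+d}$ from the right by
$$(x,y)\cdot(b,S)=\Big(x+\sigma b,\ \Big(y_l+\<A_lx,b\>+\tfrac12\<A_l\sigma b,b\>+\sum_{i<j}(G_l)_{ji}S_{ij}\Big)_{l\le d}\Big).$$
The flows of $X_u$ and $[X_u,X_w]$ are $z\cdot(su,0)$ and $z\cdot(0,s\,u\wedge w)$, and
$$Z^z(t)=z\cdot\Xi(t),\qquad\Xi(t):=(B(t),S(t)),\qquad S(t):=\frac12\int_0^tB\wedge\d B.$$

Fix $T>0$ and a unit vector $u\in\R^m$. As in \cite{W,ABBF}, we move the end point by perturbing the Brownian path. Here only the coordinate $\beta=\<u,B\>$ is perturbed. Let
$$B^\perp=B-\beta u,\qquad\bar B=\frac1T\int_0^TB^\perp\,\d t,\qquad\hat B=B^\perp-\bar B,\qquad C_u=\int_0^T\hat B\hat B^*\,\d t.$$
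We regard $C_u$ as an operator on $u^\perp$, where it is a.s.\ invertible. Define
\begin{align*}
\lambda_u&=C_u^{-1}\int_0^T\hat B\,\d\beta,&\kappa_u&=\frac1T+\<C_u^{-1}\bar B,\bar B\>,\\
W_u&=\frac{\beta(T)}T-\<\lambda_u,\bar B\>,&\tilde W_u&=\frac{\beta(T)}T+\<\lambda_u,\hat B(T)\>.
\end{align*}
Since $\beta$ and $B^\perp$ are independent, the integral against $\d\beta$ is a Wiener integral given $B^\perp$.

\subsection{Main results}

\begin{thm}\label{T1}
Let $T>0$, let $u,w\in\R^m$ be orthonormal, and write $Z=Z^z(T)$. No condition on $A_1,\dots,A_d$ is needed.
\begin{enumerate}
\item[$(1)$] For $f\in\B_b(\R^{m+d})$,
\begin{gather*}
X_uP_Tf(z)=\E[f(Z)W_u],\qquad X_u^2P_Tf(z)=\E[f(Z)(W_u^2-\kappa_u)],\\
[X_u,X_w]P_Tf(z)=-\E[f(Z)\<\lambda_u,w\>].
\end{gather*}
For $f\in C_b^1(\R^{m+d})$ we also have $P_T(X_uf)(z)=\E[f(Z)\tilde W_u]$. For every $p\ge1$,
$$\E\big(|W_u|+|\tilde W_u|+\sqrt T|\lambda_u|\big)^p\le c(p,m)T^{-p/2}.$$
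\item[$(2)$] Almost surely, $\big|\E[\<\lambda_u,w\>\mid\Xi(T)]\big|\le2\pi(m-1)/T$.
\item[$(3)$] There is a universal constant $c_0$ such that, almost surely, $\E[\kappa_u\mid\Xi(T)]\le c_0m^2/T$.
\end{enumerate}
\end{thm}

Under {\bf (H)}, each vertical derivative is a finite sum $\nabla_{(0,v)}=\sum_ks_k[X_{u_k},X_{w_k}]$ with orthonormal pairs $u_k,w_k$. The infimum of $\sum_k|s_k|$ over these representations is a norm $\|v\|_G$ on $\R^d$. Fix one representation of each $\partial_{y_l}$, and let $U_l=-\sum_ks_k\<\lambda_{u_k},w_k\>$ be the corresponding weight.

\begin{cor}\label{C1}
Assume {\bf (H)}. Let $(a,v)\in\R^{m+d}$, and write $\sigma^{-1}a=ru$ with $r\ge0$ and $|u|=1$.
\begin{enumerate}
\item[$(1)$] For $f\in C_b^1(\R^{m+d})$,
\begin{align*}
\nabla_{(a,v)}P_Tf(z)&=\E\Big[f(Z)\Big\{rW_u+\sum_l\big(v_l-r\<A_lx,u\>\big)U_l\Big\}\Big],\\
P_T\nabla_{(a,v)}f(z)&=\E\Big[f(Z)\Big\{r\tilde W_u+\sum_l\big(v_l-r\<A_lx(T),u\>\big)U_l\Big\}\Big].
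\end{align*}
For each $p>1$, both are bounded by $c_pT^{-1}\{|v|+|a|(|x|+\sqrt T)\}(P_T|f|^p(z))^{1/p}$, where $c_p$ depends only on $p$ and $L$.
\item[$(2)$] For $f\in\B_b(\R^{m+d})$,
$$|\nabla_{(0,v)}P_Tf|\le\frac{2\pi(m-1)\|v\|_G}T\,P_T|f|.$$
In particular, $P_Tf(x,y+v)\le\e^{2\pi(m-1)\|v\|_G/T}P_Tf(x,y)$ for $f\ge0$.
\end{enumerate}
\end{cor}

Assertion (1) gives the conclusions of \cite[Theorem 2.1]{W} without (A1), and (2) extends its vertical estimate to $p=1$. The horizontal estimate for $p=1$ is in Corollary \ref{C2}(3).

\subsection{Proofs}

By Brownian scaling we may take $T=1$. We write $\Xi=\Xi(1)$, denote by $\|\cdot\|$ and $\|\cdot\|_\circ$ the norms of $L^2[0,1]$ and $L^2[0,\frac12]$, and let $c$ stand for universal constants. All random choices of vectors below are made measurably, by the Gram--Schmidt procedure.

Let $\V$ be the space of functions on $[0,1]$ spanned by $1,B_1,\dots,B_m$. Let $\V_u$ be its $m$-dimensional subspace spanned by $1$ and the coordinates of $B^\perp$. Put $I_u(\phi)=\int_0^1\phi\,\d\beta$. Integration by parts gives
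\begin{equation}\label{S}
S(1)=\frac12\int_0^1B^\perp\wedge\d B^\perp+u\wedge\Big(\frac12\beta(1)B^\perp(1)-\int_0^1B^\perp\,\d\beta\Big).
\end{equation}
So $\Xi$ is determined by $B^\perp$ and the restriction of $I_u$ to $\V_u$. Since orthogonal Wiener integrals are independent, we obtain the following fact.

\medskip\noindent{\bf (G)} If $\phi_1,\dots,\phi_n$ are $B^\perp$-measurable and orthogonal to $\V_u$, then given $(B^\perp,\Xi)$ the vector $(I_u(\phi_j))_j$ is centered Gaussian, with the Gram matrix of the $\phi_j$ as covariance.

\begin{lem}\label{L1}
Let $F$ be a nonnegative or bounded Borel function on $\F$, and let $s\in\R$. With $\tilde\kappa_u=1+\<C_u^{-1}\hat B(1),\hat B(1)\>$,
\begin{align}
\E F\big((su,0)\cdot\Xi\big)&=\E\big[F(\Xi)\,\e^{sW_u-s^2\kappa_u/2}\big],\label{S1}\\
\E F\big(\Xi\cdot(su,0)\big)&=\E\big[F(\Xi)\,\e^{s\tilde W_u-s^2\tilde\kappa_u/2}\big],\label{S2}\\
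\E F\big(\Xi\cdot(0,s\,u\wedge w)\big)&=\E\big[F(\Xi)\,\e^{-s\<\lambda_u,w\>-s^2\<C_u^{-1}w,w\>/2}\big].\label{S3}
\end{align}
Moreover, $\kappa_u=\sup_{g\in\V_u}g(0)^2/\|g\|^2$.
\end{lem}

\begin{proof}
Condition on $B^\perp$ and let $\phi\in\V_u$. The density $\exp[sI_u(\phi)-s^2\|\phi\|^2/2]$ shifts each $I_u(g)$ by $s\int\phi g$. By \eqref{S}, it shifts $\Xi$ by the vector
$$s\Big(u\int\phi,\ \ u\wedge\Big(\frac12B^\perp(1)\int\phi-\int\phi B^\perp\Big)\Big).$$
Take for $\phi$ the three functions
$$1-\<C_u^{-1}\bar B,\hat B\>,\qquad1+\<C_u^{-1}\hat B(1),\hat B\>,\qquad-\<C_u^{-1}w,\hat B\>.$$
Then $(\int\phi,\int\phi B^\perp)$ equals $(1,0)$, $(1,B^\perp(1))$ and $(0,-w)$ respectively, and the three identities follow. The first function has squared norm $\kappa_u$ and satisfies $\int\phi g=g(0)$ for $g\in\V_u$. This gives the last assertion.
\end{proof}

For a unit vector $u$ let $\delta_u=\inf_{g\in\V_u}\|\<u,B\>-g\|_\circ$. Then $\|b+\<a,B\>\|_\circ\ge|\<a,u\>|\delta_u$ for all $b\in\R$ and $a\in\R^m$. In particular,
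\begin{equation}\label{CD}
\<C_u^{-1}w,w\>=\sup_{a\in u^\perp}\frac{\<a,w\>^2}{\|\<a,\hat B\>\|^2}\le\delta_w^{-2}.
\end{equation}

\begin{lem}\label{L2}
With $c_1=36\pi^2\e^3$, we have $\E[\exp(\delta_u^{-2}/(2c_1))\mid\Xi]\le\e^m$.
\end{lem}

\begin{proof}
Let $n\ge m$. Consider the span of $\sin(2\pi kt)1_{[0,1/2]}(t)$, $1\le k\le n+2m$. Its elements satisfy $\|\phi'\|\le6\pi n\|\phi\|$. It contains orthonormal $\phi_1,\dots,\phi_n$ such that all $\phi_j$ and $\phi_j'$ are orthogonal to $\V_u$.

By {\bf (G)}, $\chi:=\sum_jI_u(\phi_j)^2$ has the chi-square law with $n$ degrees of freedom given $\Xi$. For $\phi=\sum_jI_u(\phi_j)\phi_j$ and any $g\in\V_u$,
$$\chi=-\int_0^{1/2}\phi'\,(\beta-g)\,\d t\le6\pi n\sqrt\chi\,\|\beta-g\|_\circ.$$
So $\delta_u^{-2}\le(6\pi n)^2/\chi$. The Chernoff bound $\P(\chi\le\vv n)\le(\e\vv)^{n/2}$ with $\vv=\e^{-3}$ gives $\P(\delta_u^{-2}>c_1n\mid\Xi)\le\e^{-n}$. Hence the conditional expectation is at most $\e^{m/2}+\sum_{n\ge m}\e^{(1-n)/2}\le\e^m$.
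\end{proof}

The next lemma rests on splitting off a two-sided exponential variable from one L\'evy area while all other coordinates of $\Xi$ stay fixed.

\begin{lem}\label{L3}
For $s\in\R$, almost surely
\begin{equation}\label{EX}
\E\big[\e^{s\<\lambda_u,w\>-s^2\<C_u^{-1}w,w\>/2}\bigm|\Xi\big]\le\e^{2\pi(m-1)|s|}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{S3} and rotation invariance, it suffices to show that for $F\ge0$,
\begin{equation}\label{EX'}
\E F\big(\Xi\cdot(0,s\,\ee_1\wedge\ee_2)\big)\le\e^{2\pi(m-1)|s|}\,\E F(\Xi).
\end{equation}
Condition on $B_3,\dots,B_m$. Solving $m-2$ complex linear equations, choose
$$\zeta(t)=\sum_{k=1}^{m-1}a_k\e^{2\pi\mathrm ikt},\qquad\sum_k|a_k|^2=1,\qquad\int_0^1\zeta B_j\,\d t=0\quad(3\le j\le m).$$
Since $\int\zeta=\int\zeta^2=0$, the functions $\phi_1=\sqrt2\,\mathrm{Re}\,\zeta$ and $\phi_2=\sqrt2\,\mathrm{Im}\,\zeta$ are orthonormal and orthogonal to $1,B_3,\dots,B_m$. Complete them to an orthonormal basis $(\phi_j)$ of $L^2[0,1]$, and let $\xi_j=\int\phi_j\,\d B_1$ and $\eta_j=\int\phi_j\,\d B_2$. Then
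$$S_{12}(1)=\sum_{j,k}\omega_{jk}\xi_j\eta_k,\qquad\omega_{jk}=\frac12\iint\mathrm{sgn}(t-r)\phi_j(r)\phi_k(t)\,\d r\,\d t=-\omega_{kj},$$
and
$$\mu:=\omega_{12}=\mathrm{Im}\int_0^1\zeta(t)\int_0^t\overline{\zeta(r)}\,\d r\,\d t=\sum_{k=1}^{m-1}\frac{|a_k|^2}{2\pi k}\ge\frac1{2\pi(m-1)}.$$

Now condition also on $\xi_j,\eta_j$ for $j\ge3$. This fixes every coordinate of $\Xi$ other than $S_{12}(1)=-S_{21}(1)$, because those coordinates involve $B_1,B_2$ only through Wiener integrals of $1,B_3,\dots,B_m$. For some constants $b_1,\dots,b_5$,
$$S_{12}(1)=\mu\big\{(\xi_1+b_1)(\eta_2+b_2)-(\xi_2+b_3)(\eta_1+b_4)\big\}+b_5=\frac\mu2(\chi-\chi')+b_5,$$
where $\chi,\chi'$ are independent noncentral chi-square variables with two degrees of freedom. The second equality comes from writing each product as a difference of squares.

A noncentral $\chi^2_2$ law is a Poisson mixture of the laws $\chi^2_{2+2n}$, $n\ge0$. So it is the law of a central $\chi_2^2$ variable plus an independent variable. As $\chi_2^2/2$ is a standard exponential variable, the conditional law of $S_{12}(1)$ is the convolution of $(2\mu)^{-1}\e^{-|r|/\mu}\d r$ with a probability measure. Its density $q$ therefore satisfies $q(r-s)\le\e^{|s|/\mu}q(r)$, which proves \eqref{EX'}.
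\end{proof}

We next show that, whatever the end point, the space $\V$ has the doubling property of a space of exponential sums. We use the Tur\'an--Nazarov inequality \cite[Theorem I]{N}: there is a universal $c_2\ge1$ such that for $q(t)=\sum_{k=1}^na_k\e^{z_kt}$ and any set $E\subset[0,1]$ of positive measure,
\begin{equation}\label{TN}
\sup_{[0,1]}|q|\le\e^{\max_k|\mathrm{Re}\,z_k|}\,(c_2/|E|)^{n-1}\sup_E|q|.
\end{equation}
By perturbing the roots with the initial data fixed, \eqref{TN} extends to every solution of a constant coefficient linear equation of order $n$ with characteristic roots $z_k$.

\begin{lem}\label{L4}
Let $D=\sup_{g\in\V}\|g\|/\|g\|_\circ$. Then $\E[\log D\mid\Xi]\le cm$.
\end{lem}

\begin{proof}
(a) For a unit vector $u$, define $R_u$ by
\begin{equation}\label{REG}
\<u,B(t)\>=W_ut+\int_0^t\<\lambda_u,B(r)\>\,\d r+R_u(t).
\end{equation}
Then $R_u(t)=I_u(\phi_t)$, where $\phi_t$ is the projection of $1_{[0,t]}$ onto the orthogonal complement of $\V_u$. So $\E[\|R_u\|^2\mid\Xi]\le1$ by {\bf (G)}.

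Let $\mathscr N$ be a $\frac12$-net of the unit sphere of $\R^m$ with at most $5^m$ points, and put
$$\alpha=1+\max_{u\in\mathscr N}|\lambda_u|,\qquad\nu=1+\max_{u\in\mathscr N}\|R_u\|,\qquad\Theta=\Big(\sum_{i=1}^m\delta_{\ee_i}^{-2}\Big)^{1/2}.$$
We claim that
\begin{equation}\label{CL}
\E[\alpha+\log\nu+\log(1+\Theta)\mid\Xi]\le cm.
\end{equation}
The last two terms are handled by Jensen's inequality, since $\E[\nu\mid\Xi]\le1+5^m$ and, by Lemma \ref{L2}, $\E[\Theta^2\mid\Xi]\le2c_1m^2$. For $\alpha$, take $s=c_1^{-1/2}$. The Cauchy--Schwarz inequality, \eqref{EX}, \eqref{CD} and Lemma \ref{L2} give
$$\E[\e^{s\<\lambda_u,w\>/2}\mid\Xi]^2\le\e^{2\pi(m-1)s}\,\E[\e^{s^2\delta_w^{-2}/2}\mid\Xi]\le\e^{cm}.$$
Now $|\lambda_u|\le2\max_w\<\lambda_u,w\>$, where $w$ runs over a $\frac12$-net of the unit sphere of $u^\perp$ with at most $5^m$ points. By Jensen's inequality, $\E[\alpha\mid\Xi]\le1+4s^{-1}\log(25^m\e^{cm})$. This proves \eqref{CL}.

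(b) The rest of the argument is pathwise. Every $a\in\R^m$ is a linear combination of points of $\mathscr N$ whose coefficients have absolute sum at most $2|a|$. So by \eqref{REG} there are $b\in\R$, $\lambda\in\R^m$ and $R\in L^2[0,1]$ with
$$\<a,B(t)\>=bt+\int_0^t\<\lambda,B\>\,\d r+R(t),\qquad\frac{|\lambda|^2}{\alpha^2}+\frac{\|R\|^2}{\nu^2}\le8|a|^2.$$
Among all solutions $(b,\lambda,R)$ of the equation, choose the one minimizing the quadratic form on the right. It is unique and depends linearly on $a$. We thus obtain $b\in\R^m$, a matrix $M$ and an $\R^m$-valued function $R$ such that
$$B(t)=bt+\int_0^tMB\,\d r+R(t),\qquad\|M\|_{op}\le3\alpha,\qquad\|R\|\le3\sqrt m\,\nu.$$
Let $\gamma'=b+M\gamma$ with $\gamma(0)=0$. Then $(B-\gamma)(t)=R(t)+\int_0^tM\e^{(t-r)M}R(r)\,\d r$, and Young's inequality gives $\|B-\gamma\|\le3\sqrt m\,\nu\,\e^{3\alpha}$.

(c) Let $g=b_0+\<a,B\>\in\V$ and $g_0=b_0+\<a,\gamma\>$. Since $|a_i|\delta_{\ee_i}\le\|g\|_\circ$ for each $i$, we have $|a|\le\Theta\|g\|_\circ$. Hence
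$$\|g-g_0\|\le3\sqrt m\,\nu\,\e^{3\alpha}\Theta\,\|g\|_\circ.$$
By the Cayley--Hamilton theorem, $g_0$ solves an equation of order $m+1$ whose characteristic roots are $0$ and the eigenvalues of $M$. The set $E=\{t\le\frac12:|g_0(t)|\le2\|g_0\|_\circ\}$ has measure at least $\frac14$. So \eqref{TN} gives $\|g_0\|\le\tau\|g_0\|_\circ$ with $\tau=2(4c_2)^m\e^{3\alpha}$. Therefore
$$D\le\tau+3(\tau+1)\sqrt m\,\nu\,\e^{3\alpha}\Theta,\qquad\log D\le cm+6\alpha+\log\nu+\log(1+\Theta),$$
and \eqref{CL} completes the proof.
\end{proof}

For $\ell\in[\frac12,1]$ and $t\in[0,\ell]$, let
$$k_\ell(t)=\sup_{g\in\V}\frac{g(t)^2}{\int_0^\ell g^2\,\d r}.$$
The last lemma lets us exchange the two ends of $[0,\ell]$. It uses the symmetry that makes $(\F,O(m))$ a Gelfand pair \cite{BJR}.

\begin{lem}\label{L5}
For every Borel $F\ge0$, $\E[k_\ell(0)F(\Xi)]=\E[k_\ell(\ell)F(\Xi)]$.
\end{lem}

\begin{proof}
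Since $\Xi(\ell)^{-1}\cdot\Xi$ is independent of $B|_{[0,\ell]}$, it suffices to prove the identity with $\Xi(\ell)$ in place of $\Xi$.

Let $O\in O(m)$ act on $\F$ by the automorphism $(b,S)\mapsto(Ob,OSO^*)$. Every $\xi=(b,S)$ lies in the same orbit as $\xi^{-1}=(-b,-S)$. To see this, split $\R^m$ orthogonally into $\ker S$ and $S$-invariant planes. Take $O=-I$ on $\ker S$, and on each plane take a reflection that reverses the component of $b$. Consequently, $F$ and $\xi\mapsto F(\xi^{-1})$ have the same average over each orbit. The quantity $k_\ell(0)$ and the law of $B$ are invariant under $O(m)$, so
$$\E[k_\ell(0)F(\Xi(\ell))]=\E[k_\ell(0)F(\Xi(\ell)^{-1})].$$
Finally, replace $B$ on the right by the Brownian motion $B(\ell-\cdot)-B(\ell)$. This changes $\Xi(\ell)^{-1}$ into $\Xi(\ell)$ and $k_\ell(0)$ into $k_\ell(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) By \eqref{CD} and Lemma \ref{L2}, $\mathrm{Tr}\,C_u^{-1}$ has moments of all orders, and hence so do $\kappa_u$ and $\tilde\kappa_u$. Given $B^\perp$, the variables $W_u$, $\tilde W_u$ and $\<\lambda_u,w\>$ are centered Gaussian with variances $\kappa_u$, $\tilde\kappa_u$ and $\<C_u^{-1}w,w\>$. This gives the moment bound. It also shows that every $s$-derivative of the three densities in Lemma \ref{L1} is bounded in $L^1(\P)$, uniformly in $s$. So we may differentiate \eqref{S1}--\eqref{S3} at $s=0$ with $F(\xi)=f(z\cdot\xi)$. As $(0,s\,u\wedge w)$ is central in $\F$, the formulae follow.

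(2) Jensen's inequality and \eqref{EX} give
$$s\,\E[\<\lambda_u,w\>\mid\Xi]\le2\pi(m-1)|s|+\tfrac12s^2\,\E[\delta_w^{-2}\mid\Xi].$$
Divide by $|s|$ and let $s\to0$ through rationals of either sign.

(3) Let $H_\ell$ be the Gram matrix of $1,B_1,\dots,B_m$ in $L^2[0,\ell]$. Then
$$\frac{\d}{\d\ell}\log\det H_\ell=k_\ell(\ell),\qquad H_1\le D^2H_{1/2}.$$
Lemma \ref{L1} gives $\kappa_u\le k_\ell(0)$ for every $\ell\in[\frac12,1]$. So, by Lemmas \ref{L5} and \ref{L4}, for any $F\ge0$,
\begin{align*}
\E[\kappa_uF(\Xi)]&\le2\int_{1/2}^1\E[k_\ell(\ell)F(\Xi)]\,\d\ell=2\,\E\Big[F(\Xi)\log\frac{\det H_1}{\det H_{1/2}}\Big]\\
&\le4(m+1)\,\E[F(\Xi)\log D]\le c_0m^2\,\E F(\Xi).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $\nabla_{(a,v)}=rX_u+\sum_l(v_l-r\<A_lx,u\>)\partial_{y_l}$, so the first formula follows from Theorem \ref{T1}(1). For the second, note that the shift in \eqref{S3} does not move $x(T)$. Hence
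$$\E[\<A_lx(T),u\>\,\partial_{y_l}f(Z)]=\E[\<A_lx(T),u\>f(Z)U_l].$$
The bound follows from H\"older's inequality and the moment estimates.

Since $Z$ is a function of $\Xi(T)$, Theorem \ref{T1}(1) and (2) give \eqref{I1}. Summing over a representation of $\nabla_{(0,v)}$ proves the first inequality of (2). Integrating it along a vertical segment proves the second.
\end{proof}

\section{The Li--Yau--Hamilton inequality}

In this section we assume {\bf (H)} and put $N=c_0m^3$.

\begin{thm}\label{T2}
Let $f\in\B_b(\R^{m+d})$ be nonnegative and not a.e.\ zero. For all $t>0$ and $u\in\R^m$,
\begin{gather}
X_u^2\log P_tf\ge-\frac{c_0m^2|u|^2}t,\label{HAM}\\
\frac12|\nabla_H\log P_tf|^2-\partial_t\log P_tf\le\frac N{2t}.\label{LY}
\end{gather}
Both inequalities also hold with $p_t(\cdot,z')$ in place of $P_tf$.
\end{thm}

\begin{proof}
Let $|u|=1$ and $\d\mathbb Q=f(Z^z(t))\,\d\P/P_tf(z)$. The density of $\mathbb Q$ is a function of $\Xi(t)$. So Theorem \ref{T1}(1) and (3) give
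$$X_u^2\log P_tf(z)=\mathrm{Var}_{\mathbb Q}(W_u)-\E_{\mathbb Q}\kappa_u\ge-\frac{c_0m^2}t.$$
By the heat equation, the left side of \eqref{LY} equals $-\frac12\sum_iX_i^2\log P_tf$, so \eqref{LY} follows. For the kernel, write $p_t(\cdot,z')=P_{t-\vv}p_\vv(\cdot,z')$ and let $\vv\to0$.
\end{proof}

In the following consequences, the coefficients of $\rho^2$ and $\rho$ are the Euclidean ones. In particular, (2) removes the loss in the exponent of the general lower bound $c_\vv t^{-Q/2}\e^{-\rho^2/((2-\vv)t)}$ of \cite{V}, at the price of a polynomial factor. Assertion (3) bounds $|\E[W_u\mid Z^z(t)]|$, because this conditional expectation is $X_u\log p_t(\cdot,z')(z)$ at $z'=Z^z(t)$.

\begin{cor}\label{C2}
For $s,t>0$ and $z,z'\in\R^{m+d}$, with $\rho=\rho(z,z')$:
\begin{enumerate}
\item[$(1)$] $P_tf(z)\le P_{t+s}f(z')\,(1+s/t)^{N/2}\,\e^{\rho^2/(2s)}$ for nonnegative $f\in\B_b(\R^{m+d})$.
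\item[$(2)$] $p_t(z,z')\ge\e^{-1/2}p_1(0,0)\,t^{-Q/2}\,(2+\rho^2/t)^{-(N-Q)/2}\,\e^{-\rho^2/(2t)}$.
\item[$(3)$] $|\nabla_H\log p_t(\cdot,z')|(z)\le\rho/t+4\sqrt{N/t}$. Consequently, for $f\in\B_b(\R^{m+d})$,
$$|\nabla_HP_tf|(z)\le P_t\Big(|f|\Big\{\frac{\rho(z,\cdot)}t+4\sqrt{\frac Nt}\Big\}\Big)(z).$$
\end{enumerate}
\end{cor}

\begin{proof}
(1) We integrate \eqref{LY} as in \cite{LY}. Let $\eta:[0,s]\to\R^{m+d}$ be a horizontal curve from $z$ to $z'$ with speed $\rho/s$. Then
$$\frac{\d}{\d r}\log P_{t+r}f(\eta(r))\ge-\frac N{2(t+r)}-\frac{\rho^2}{2s^2},$$
which gives (1). The same argument applies to the kernel.

(2) By dilation we may take $t=1$, here and in (3). For $\vv\in(0,1)$, the kernel version of (1) gives
\begin{equation}\label{HK}
2\log\frac{p_\vv(0,0)}{p_1(z,z')}\le N\log\frac1\vv+\frac{\rho^2}{1-\vv}.
\end{equation}
Take $\vv=1/(2+\rho^2)$, for which $\rho^2/(1-\vv)\le\rho^2+1$.

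(3) We bound the time derivative by an entropy computation along the bridge; for related arguments see \cite{C} and \cite[Section 4]{BY}. Let $q_s=p_s(z,\cdot)$ and $\tilde q_s=p_s(z',\cdot)$, and put
$$J(s)=\int\frac{|\nabla_Hq_s|^2}{q_s}\,\tilde q_{1-s},\qquad\tilde J(s)=\int\frac{|\nabla_H\tilde q_s|^2}{\tilde q_s}\,q_{1-s}.$$
For every $s\in(0,1)$,
$$2\,\partial_tp_t(z,z')|_{t=1}=-\int\<\nabla_Hq_s,\nabla_H\tilde q_{1-s}\>\le\frac{J(s)+\tilde J(1-s)}2.$$
The process $M_r=q_{1-r}(Z^{z'}(r))$, $r\le1-\vv$, is a positive martingale bounded by $p_\vv(0,0)$. It\^o's formula for $M\log M$, with localization, yields
$$\frac12\int_\vv^1J(s)\,\d s\le\E[M_{1-\vv}\log M_{1-\vv}]-M_0\log M_0\le p_1(z,z')\log\frac{p_\vv(0,0)}{p_1(z,z')}.$$
The same bound holds for $\tilde J$. Average over $s\in[\vv,1-\vv]$ and use \eqref{LY} and \eqref{HK}. For $\vv\le\frac14$ we obtain
\begin{align*}
|\nabla_H\log p_1(\cdot,z')|^2(z)&\le N+\frac1{1-2\vv}\Big(N\log\frac1\vv+\frac{\rho^2}{1-\vv}\Big)\\
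&\le N+2N\log\frac1\vv+(1+7\vv)\rho^2.
\end{align*}
Take $\vv=1/(4+\rho^2/N)$ and use $\log(4+r^2)\le\log4+r/2$. The right side is then at most $\rho^2+\rho\sqrt N+11N\le(\rho+4\sqrt N)^2$.
\end{proof}

\section{Optimality}

By \eqref{VAR}, the coefficient of $\rho/t$ in \eqref{I3} cannot be lowered. Neither can the coefficient $\delta=1$ in \eqref{LY}; see \cite[Lemma 2.12]{BY}. We now examine the dependence on the rank and on the step. The group $\F$ itself belongs to our model: take $\sigma=I$ and $A_{(i,j)}x=\frac12(x_i\ee_j-x_j\ee_i)$ for $i<j$.

\begin{thm}\label{T3}
\begin{enumerate}
\item[$(1)$] On $\F$, the constant $2\pi(m-1)$ in \eqref{I1} cannot be replaced by one smaller than $2\pi\lfloor m/2\rfloor$. So it is optimal for $m=2$, and optimal within a factor $2$ for all $m$.
\item[$(2)$] On $\F$, the constant $c_0m^2$ in \eqref{HAM} cannot be replaced by one smaller than $m^2$, nor $N$ in \eqref{LY} by one smaller than $\sum_{j=1}^mj^2$.
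\item[$(3)$] On the Engel group, \eqref{HAM} and \eqref{LY} fail for every choice of constants.
\end{enumerate}
\end{thm}

The numbers $j^2$ in (2) are those arising in the expansion of $\rho^2$ along geodesics in \cite{ABR}. Assertion (3) reflects the failure of horizontal semiconcavity found by Montanari and Morbidelli \cite{MM}. We give direct proofs of both by means of barriers. Let $\mathscr E=\frac12\rho(0,\cdot)^2$, and recall that inequalities for $P_tf$ pass to the kernel as in Theorem \ref{T2}.

\begin{lem}\label{L6}
On a Carnot group, let $\Lambda\subset\{1,\dots,m\}$ and suppose that $\sum_{i\in\Lambda}X_i^2\log p_t(0,\cdot)\ge-K/t$ for all $t>0$. If $\varphi$ is smooth, $\varphi\le\mathscr E$ near $z_0$ and $\varphi(z_0)=\mathscr E(z_0)$, then $\sum_{i\in\Lambda}X_i^2\varphi(z_0)\le K$.
\end{lem}

\begin{proof}
By \eqref{VAR}, for small $t$ the function $-t\log p_t(0,\cdot)-\varphi+|\cdot-z_0|^4$ has a local minimum at a point $z_t$, with $z_t\to z_0$. At $z_t$, each $X_i^2$ of this function is nonnegative. Sum over $i\in\Lambda$ and let $t\to0$.
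\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) If \eqref{I1} holds with constant $K$, then \eqref{VAR} gives $|\mathscr E(\xi\cdot(0,u\wedge w))-\mathscr E(\xi)|\le K$ for all $\xi\in\F$. Brockett's formula for the vertical distance \cite{Br,RS} gives
$$\mathscr E\Big(0,\sum_{k=1}^n\ee_{2k-1}\wedge\ee_{2k}\Big)=2\pi\sum_{k=1}^nk,\qquad0\le n\le m/2.$$
Compare the values for $n=\lfloor m/2\rfloor$ and $n-1$.

(2) For an absolutely continuous path $\eta:[0,1]\to\R^m$ starting at $0$, let $S[\eta]=\frac12\int\eta\wedge\d\eta$. Then $\mathscr E(\xi)$ is the infimum of $\frac12\|\eta'\|^2$ over paths with $(\eta(1),S[\eta])=\xi$.

Define a skew-symmetric matrix $\Omega$ by $\Omega\ee_j=\ee_{j+1}-\ee_{j-1}$, with $\ee_0=\ee_{m+1}=0$. For small $\vv>0$ let
$$\gamma(t)=\int_0^t\e^{\vv(r-1)\Omega}\ee_1\,\d r,\qquad\tilde\gamma=\gamma-\gamma(1),\qquad\xi_0=(\gamma(1),S[\gamma]).$$
Then $|\gamma'|=1$ and $\gamma'=\ee_1+\vv\Omega\tilde\gamma$, and
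\begin{equation}\label{GA}
\tilde\gamma_j(t)=\vv^{j-1}\big\{(t-1)^j/j!+O(\vv)\big\},\qquad1\le j\le m.
\end{equation}
A path $\eta=\gamma+h$ ends at $\xi_0\cdot(b,S)$, where
\begin{equation}\label{END}
b=h(1),\qquad S=\int_0^1\tilde\gamma\wedge\d h+S[h].
\end{equation}
Let $\theta$ be the linear form on $\mathfrak{so}(m)$ with $\theta(a\wedge a')=\<\Omega a,a'\>$. As $\|\Omega\|_{op}\le2$, we have $|\theta(S[h])|\le\|h'\|^2$. Therefore
\begin{equation}\label{EN}
\tfrac12\|\eta'\|^2=\tfrac12+b_1+\vv\,\theta(S-S[h])+\tfrac12\|h'\|^2\ge\tfrac12+b_1+\vv\,\theta(S)+(\tfrac12-\vv)\|h'\|^2.
\end{equation}

With $\mathcal L_k$ the Legendre polynomials, let
$$q_j(t)=\frac1j\sum_{k=0}^{j-1}(2k+1)\mathcal L_k(2t-1)=j+\sum_{i=1}^{j-1}q_{ji}(t-1)^i,$$
so that $\|q_j\|=1$. Define linear functions
$$\Phi_j(b,S)=jb_j+\sum_{i=1}^{j-1}q_{ji}\,i!\,\vv^{1-i}S_{ij},\qquad1\le j\le m.$$
By \eqref{GA} and \eqref{END}, $\Phi_j$ differs from $\int q_jh_j'\,\d t$ by $O(\vv)\|h'\|$ plus a term quadratic in $h$. Hence
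$$|\Phi(b,S)|\le(1+C\vv)\|h'\|+C_\vv\|h'\|^2,$$
where $C>0$ depends only on $m$. For $(b,S)$ near $0$ this implies $\|h'\|\ge|\Phi(b,S)|/(1+2C\vv)$: it follows from the display when $\|h'\|\le C\vv/C_\vv$, and is trivial otherwise. By \eqref{EN},
$$\varphi\big(\xi_0\cdot(b,S)\big):=\tfrac12+b_1+\vv\,\theta(S)+\frac{1-2\vv}{2(1+2C\vv)^2}\,|\Phi(b,S)|^2$$
satisfies $\varphi\le\mathscr E$ near $\xi_0$. Equality holds at $\xi_0$, since $\mathscr E(\xi_0)\le\frac12\|\gamma'\|^2=\frac12$. Finally,
$$X_j^2\varphi(\xi_0)=\frac{1-2\vv}{(1+2C\vv)^2}\,j^2.$$
Apply Lemma \ref{L6} with $\Lambda=\{m\}$ and with $\Lambda=\{1,\dots,m\}$, and let $\vv\to0$.

(3) Realize the Engel group on $\R^4$ with $X_1=\partial_1+x_2\partial_3+x_2^2\partial_4$ and $X_2=\partial_2$. For $a>0$ let $\psi=x_1+ax_2^2-4a^2x_4$. Then
$$|\nabla_H\psi|^2=1-4a^2x_2^2(1-4a^2x_2^2)\le1\qquad\text{when }|x_2|\le\frac1{2a}.$$
Let $z_0=(1,0,0,0)$, so that $\rho(0,z_0)=1$. A shortest curve from $0$ to a point near $z_0$ projects to a planar curve of length near $1$ ending near $(1,0)$. It therefore stays in the region $|x_2|\le\frac1{2a}$. So $\rho(0,\cdot)\ge\psi>0$ near $z_0$, and Lemma \ref{L6} applies to $\varphi=\psi^2/2$. As $(X_1^2+X_2^2)\varphi(z_0)=1+2a$ and $a$ is arbitrary, \eqref{LY} fails. Hence so does \eqref{HAM}.
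\end{proof}

We close with what is left open. Theorem \ref{T3} determines the best constants in \eqref{HAM} and \eqref{LY} only up to a universal factor, and the best constant in \eqref{I1} exactly only for $m=2$. For even $m$, the lower bound suggests that the latter is $\pi m$, but we have not proved this.

\end{document}
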